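\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathcal W_s}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{Minimax rates for the mean pattern of discretely sampled shifted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic function of Sobolev smoothness $s$ is to be estimated from $J$ randomly shifted noisy copies, each sampled at $n$ points. Bigot and Gendre found the minimax rate when $s\ge2$ and $J\asymp n^\alpha$ with $\alpha\le\min\{1/6,1/(2s)\}$. We find it for all $n$ and $J$ when $s\ge1$, and for all polynomially growing $J$ when $1/2<s<1$. No assumption on the law of the shifts is needed. For $s\ge1$, the rate available with known shifts persists exactly up to $J\asymp n^{s-1/2}$, and further curves bring only a logarithmic gain. In the remaining case, where $s<1$ and $J$ is superpolynomial, our bounds differ by a factor of order at most $(\log\log J)^2$.
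\end{abstract}

\section{Introduction}

\subsection{Fr\'echet means and shifted curves}

When curves differ by unknown time shifts, their pointwise average is a blurred version of their common shape. A Fr\'echet mean modulo shifts avoids most of this blur by aligning the curves before averaging them. The alignment is itself affected by noise, and this causes a bias that does not disappear as curves are added \cite{MHP}. It is therefore natural to ask how much accuracy any method must lose because the shifts are unknown.

The closest earlier work is that of Bigot and Gendre \cite{BG}, whose model, class and loss we keep. Other results concern different regimes. At a fixed noise level, Bigot and Gadat \cite{BGa} obtain deconvolution rates when the shift density is known. Bontemps and Gadat \cite{BoG} obtain logarithmic upper and lower bounds, which do not match, when it is unknown.

The problem is also studied under the name of multi-reference alignment. Bandeira, Niles-Weed and Rigollet \cite{BNR} give optimal rates in fixed dimension and high noise. Dou, Fan and Zhou \cite{DFZ} give dimension-dependent minimax rates for band-limited signals whose Fourier coefficients are all bounded below. Romanov, Bendory and Ordentlich \cite{RBO} find a phase transition for signals drawn from a Gaussian prior. Al-Ghattas et al.\ \cite{ALSS} give upper bounds for compactly supported functions. These results do not determine the minimax risk over a Sobolev ball, where all but one of the frequencies may be arbitrarily weak.

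\subsection{Model and objectives}

We observe
\begin{equation}\label{model}
Y_{\ell,j}=f(\ell/n-\theta_j)+\varepsilon_{\ell,j},\qquad 1\le\ell\le n,\quad 1\le j\le J .
\end{equation}
The errors are i.i.d.\ $N(0,\sigma^2)$ with known $\sigma>0$. The shifts are i.i.d.\ with unknown law $g$ and are independent of the errors. The real $1$-periodic function $f(t)=\sum_kc_ke^{2\pi ikt}$ belongs to
\[
\W=\Big\{f:\ \sum_{k\in\ZZ}(1+|k|^{2s})|c_k|^2\le A^2,\ |c_1|\ge c_*\Big\},\qquad s>1/2 .
\]
We assume $A>2c_*>0$, since otherwise $\W$ contains at most one orbit. With $\|\cdot\|$ the $L^2[0,1]$ norm, the loss is the square of $d(f,h)=\inf_\theta\|f(\cdot-\theta)-h\|$.

Let $\G$ be the set of all laws on $\RR/\ZZ$. For a fixed $0<\kappa<1/8$, let $\G^\kappa$ be the set of densities supported in $[-\kappa/2,\kappa/2]$. For $\G'\subset\G$ put
\[
\R(\hat f)=\sup_{g\in\G}\sup_{f\in\W}\E\,d^2(\hat f,f),\qquad
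\R_{n,J}(\G')=\inf_{\hat f}\sup_{g\in\G'}\sup_{f\in\W}\E\,d^2(\hat f,f).
\]
The constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $s,A,c_*,\sigma,\kappa$.

For $s\ge2$ and $J\asymp n^\alpha$ with $0<\alpha\le1/6$, it is shown in \cite{BG} that
\[
(nJ)^{-2s/(2s+1)}\lesssim\R_{n,J}(\G^\kappa)\lesssim(nJ)^{-2s/(2s+1)}+n^{-1}.
\]
The two sides agree only if $2\alpha s\le1$. Our objective is to close this gap and to remove the conditions on $\alpha$, $s$ and $g$.

\subsection{Main contributions}

Throughout the paper,
\[
r_{n,J}=(nJ)^{-2s/(2s+1)}+n^{-2s},\qquad L=J/n^{s-1/2},\qquad \Lambda=\log(nJ).
\]

\begin{theo}\label{main}
Let $n\ge3$, $J\ge1$ and $\G^\kappa\subset\G'\subset\G$.
\begin{enumerate}
\item[(i)] If $s>1$, then
\[
\R_{n,J}(\G')\asymp r_{n,J}+\big(n\log(e+L)\big)^{-s}.
\]
\item[(ii)] If $s=1$, then
\[
\R_{n,J}(\G')\asymp r_{n,J}+\frac1{n(1+L)^{1/3}}+\frac1{n\Lambda}.
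\]
\item[(iii)] If $1/2<s<1$, then
\[
r_{n,J}+\frac{\log^2n}{n\Lambda\,\log^2(e+\Lambda/\log n)}\lesssim\R_{n,J}(\G')\lesssim r_{n,J}+\frac{\log^2n}{n\Lambda}.
\]
\end{enumerate}
\end{theo}

In the asymptotic setting of \cite{BG}, this gives the rate for every smoothness and every exponent.

\begin{coro}\label{poly}
Let $J\asymp n^\alpha$ with $\alpha>0$. With constants that also depend on this relation,
\[
\R_{n,J}(\G')\asymp
\begin{cases}
(nJ)^{-2s/(2s+1)}&\text{if } s\ge1,\ \alpha\le s-\frac12,\\
(n\log n)^{-s}&\text{if } s\ge1,\ \alpha>s-\frac12,\\
(nJ)^{-2s/(2s+1)}&\text{if } \frac12<s<1,\ \alpha<\frac1{2s},\\
n^{-1}\log n&\text{if } \frac12<s<1,\ \alpha\ge\frac1{2s}.
\end{cases}
\]
\end{coro}

For example, when $s=2$ the range in which the rate $(nJ)^{-4/5}$ is attained grows from $\alpha\le1/6$ to $\alpha\le3/2$, and it cannot grow further. For $s>1$ the optimal estimator is explicit and does not use $s$. The only case in which we do not obtain the exact order is $s<1$ with $\log J/\log n\to\infty$.

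\subsection{Organization of the paper}

Section 2 constructs the main estimator. Sections 3 and 4 state the upper and lower bounds, which together give Theorem~\ref{main}. Section 5 discusses the results and the remaining gap. All proofs are in the Appendix.

\section{Debiased means of aligned curves}

Write $\phi_j=2\pi\theta_j$ and $\sigma_n^2=\sigma^2/n$. For $|k|<n/2$, the empirical Fourier coefficients are
\begin{equation}\label{X}
X_{k,j}=\frac1n\sum_{\ell=1}^nY_{\ell,j}e^{-2\pi ik\ell/n}=e^{-ik\phi_j}(c_k+a_{k,j})+\sigma_nZ_{k,j}.
\end{equation}
The $Z_{k,j}$ with $k\ge0$ are independent centered Gaussian variables with $\E|Z_{k,j}|^2=1$. They are real for $k=0$ and circular complex for $k\ge1$. The aliasing error $a_{k,j}$ is a function of $\theta_j$, and $|a_{k,j}|\le a_k:=\sum_{l\ne0}|c_{k+ln}|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{alias}
\sum_{|k|<n/2}a_k^2\lesssim n^{-2s}\sum_{|k|<n/2}\sum_{l\ne0}|k+ln|^{2s}|c_{k+ln}|^2\lesssim n^{-2s}.
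\end{equation}

Aligning curve $j$ by the phase of $X_{1,j}$ multiplies $X_{k,j}$ by $(\overline{X_{1,j}}/|X_{1,j}|)^k$, and this introduces a bias. In contrast, a circular Gaussian variable $Z$ satisfies $\E(z+Z)^k=z^k$ for all $z\in\CC$. Apart from aliasing, $X_{k,j}\overline{X_{1,j}}^{\,k}$ is thus an unbiased estimator of $c_k\overline{c_1}^{\,k}$ for $k\ge2$, whatever the shift. Shift-invariant monomials are a standard tool \cite{Bis,BNR}. Here their degree will be of order $\sqrt n$ or more.

We therefore use one normalization for all curves. Put
\[
S=\frac1J\sum_j|X_{1,j}|^2-\sigma_n^2,\qquad \hat\rho=\sqrt{\max(S,c_*^2)},\qquad W_j=\overline{X_{1,j}}/\hat\rho,
\]
and
\begin{equation}\label{ctilde}
\tilde c_0=\frac1J\sum_jX_{0,j},\qquad \tilde c_1=\hat\rho,\qquad \tilde c_k=\frac1J\sum_jX_{k,j}W_j^k\quad(k\ge2).
\end{equation}

Smoothing is done by block thresholding, in the manner of \cite{Cai}. Let $K=4\sigma^2/c_*^2$, and let $M$ be the largest power of two not exceeding
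\[
\min\Big\{(nJ)^{1/3},\ \sqrt{n\log(eJ)/(2K)},\ n/(4K+4)\Big\}.
\]
For $2\le2^i\le M$, let $B_i=\{k:2^{i-1}<k\le2^i\}$ and
\[
V_i=\frac{|B_i|\sigma_n^2}{J^2}\sum_j\big(1+|W_j|^{2^{i+1}}\big).
\]
Keep $\tilde c_0$, $\tilde c_1$, and those blocks for which $\sum_{k\in B_i}|\tilde c_k|^2>16V_i$. Set the other coefficients to zero, and extend to $k<0$ by conjugation. The estimator $\hat f_{n,J}$ is the projection of the resulting function on the $L^2$ ball of radius $A$.

\section{Upper bound on the risk}

\subsection{Smoothness at least one}

\begin{theo}\label{up1}
For every $s\ge1$, $\ \R(\hat f_{n,J})\lesssim r_{n,J}+(n\log(e+L))^{-s}$.
\end{theo}

When $s=1$, this bound is not optimal just beyond $J\asymp\sqrt n$. In that range one gains by first learning a subspace for each band of $\sqrt n$ frequencies from second moments, and then projecting \eqref{ctilde} on it. Spectral estimation from second moments was used for non-uniform shifts in \cite{Abbe}.

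\begin{theo}\label{up2}
If $s=1$, some estimator satisfies $\R(\hat f)\lesssim r_{n,J}+n^{-1}(1+L)^{-1/3}+(n\Lambda)^{-1}$.
\end{theo}

\subsection{Smoothness below one}

Let $m=\lfloor\min\{(nJ)^{1/(2s+1)},n/3\}\rfloor$ and $\hat f_j(t)=\sum_{|k|\le m}X_{k,j}e^{2\pi ikt}$. Minimize $\sum_j\|\hat f_j-h(\cdot-\tau_j)\|^2$ over real trigonometric polynomials $h$ of degree at most $m$ and over shifts $\tau_j\in n^{-2}\ZZ/\ZZ$. The minimizing $h$ is a smoothed Fr\'echet mean, denoted by $\hat f^{F}$.

\begin{theo}\label{up3}
If $1/2<s<1$, then $\R(\hat f^F)\lesssim r_{n,J}+n^{-1}\log n$.
\end{theo}

This is the upper bound in Theorem~\ref{main}(iii) as long as $J\le n^{C}$. For larger $J$ we first estimate the law $P_{f,g}$ of one sampled curve, and then use the following stability estimate.

\begin{prop}\label{stab}
Let $1/2<s<1$. There is $C_0$ with the following property. If $f,f'\in\W$, $g,g'\in\G$, $C_0\log n\le\lambda\le n$ and $\TV(P_{f,g},P_{f',g'})\le e^{-\lambda}$, then
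\[
d(f,f')\lesssim\frac{\log n}{\sqrt{n\lambda}}+n^{-s}.
\]
\end{prop}

\begin{theo}\label{up4}
Let $1/2<s<1$. There is $C_1$ such that, for $J\ge n^{C_1}$, some estimator satisfies $\R(\hat f)\lesssim n^{-2s}+(n\Lambda)^{-1}\log^2n$.
\end{theo}

\section{A lower bound on the risk}

\begin{theo}\label{low}
Up to a constant factor, $\R_{n,J}(\G^\kappa)$ is at least each of the following:
\begin{enumerate}
\item[(a)] $r_{n,J}$;
\item[(b)] $(n\Lambda)^{-\max(s,1)}$;
\item[(c)] $(n\log(e+L))^{-s}$ if $s>1$, and $n^{-1}(1+L)^{-1/3}$ if $s=1$;
\item[(d)] $(n\Lambda)^{-1}\big(\log n/\log(e+\Lambda/\log n)\big)^2$ if $s<1$.
\end{enumerate}
\end{theo}

The first term of (a) is the lower bound of \cite{BG}, which we recover along the way. For the other bounds we expand a divergence in moments, as in \cite{BNR}, but only after conditioning on the first Fourier coefficient. This conditioning is what allows a signal-to-noise ratio of order $n$.

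\section{Discussion}

In \cite{BG}, the term $n^{-1}$ is interpreted as the cost of estimating the shifts. For $s\ge1$ this cost can be avoided. An uncertainty of order $n^{-1/2}$ on each shift acts as a Gaussian blur at that scale. Frequencies below $\sqrt n$ are recovered as if the shifts were known. Undoing the blur at frequency $k$ multiplies the variance by at most $Ce^{Kk^2/n}$. The threshold $J\asymp n^{s-1/2}$ is the point where the usual cut-off $(nJ)^{1/(2s+1)}$ reaches $\sqrt n$.

For $s<1$, the frequencies beyond $\sqrt n$ may carry enough energy to take part in the alignment. The Fr\'echet mean is then minimax for all polynomial $J$. The floor $n^{-1}\log n$ is analogous to the logarithmic signal-to-noise threshold of \cite{RBO}, and to the $\sqrt{\log k}$ separation threshold for mixtures of $k$ Gaussians \cite{RV}.

Small support of the shifts does not make the problem easier, since the upper bounds hold over $\G$ and the lower bounds over $\G^\kappa$. The proofs also show that Corollary~\ref{poly} remains true when the shifts are known to be uniform on the circle.

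We leave open the exact order for $s<1$ and superpolynomial $J$. The bounds in Theorem~\ref{main}(iii) then differ by at most the factor $\log^2(e+\Lambda/\log n)$. They agree again, at $n^{-2s}$, once $\log J\ge n^{2s-1}\log^2n$. The estimators used for $s\le1$ depend on $s$, and we make no claim that those for $s<1$ can be computed efficiently.

\appendix
\section{Appendix: Proof of the main results}

We may assume that $n$ exceeds any given constant. Indeed, for bounded $n$ all the rates are of order one, every estimator with values in the ball of radius $A$ has bounded risk, and the bound $\R_{n,J}(\G^\kappa)\gtrsim n^{-2s}$ is proved below for all $n\ge3$. In the upper bounds we translate $f$ and $g$ so that $c_1=\rho\ge c_*$. Projection on the ball of radius $A$ does not increase the distance to $f$.

\subsection{Proof of Theorem \ref{up1}}

Let $\mathcal F$ be generated by the shifts and the $X_{1,j}$. For $2\le k\le M$, write $\tilde c_k=\mu_k+\xi_k$ with $\mu_k=\E(\tilde c_k\mid\mathcal F)$. Given $\mathcal F$, the $\xi_k$ are independent circular Gaussian variables with variances $\sigma_n^2J^{-2}\sum_j|W_j|^{2k}$.

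\begin{lem}\label{coef}
Let $s\ge1$. Then $\E|\tilde c_0-c_0|^2+\E|\tilde c_1-c_1|^2\lesssim n^{-2s}+(nJ)^{-1}$. Moreover, there is $\Omega\in\mathcal F$ with $\P(\Omega^c)\lesssim(nJ)^{-1}$ such that, for $2\le k\le M$,
\begin{align}
\E\big(|W_j|^{2k}\one_\Omega\big)&\lesssim e^{Kk^2/n},\label{Wk}\\
\E\big(|\mu_k-c_k|^2\one_\Omega\big)&\lesssim k^2|c_k|^2\Big(n^{-2s}+\frac{e^{Kk^2/n}}{nJ}\Big)+a_k^2.\label{muk}
\end{align}
\end{lem}

\begin{proof}
We work conditionally on the shifts; all bounds are uniform in them. The bound for $\tilde c_0$ follows from \eqref{X} and \eqref{alias}.

We have $\E S=\rho^2+O(n^{-s})$. Also $S-\E S$ is an average of $J$ independent centered variables with sixth moments $O(n^{-3})$, so $\E|S-\E S|^6\lesssim(nJ)^{-3}$. Since $|\hat\rho-\rho|\le|S-\rho^2|/c_*$, the bound for $\tilde c_1$ follows.

Let $\Omega=\{|S-\E S|\le1/M\}$. Then $\P(\Omega^c)\lesssim M^6(nJ)^{-3}\le(nJ)^{-1}$. On $\Omega$ we have $|\hat\rho-\rho|\lesssim1/M$. Hence, for $k\le M$,
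\[
(\rho/\hat\rho)^k\lesssim1,\qquad|(\rho/\hat\rho)^k-1|\lesssim k|\hat\rho-\rho|\qquad\text{on }\Omega .
\]

Put $u_j=\overline{X_{1,j}}e^{-i\phi_j}/\rho$. It has the law of $z_j+\eta Z$, where $|z_j-1|\lesssim n^{-s}$, $\eta=\sigma_n/\rho$ and $Z$ is standard circular Gaussian. The powers of $Z$ are orthogonal and $\E|Z|^{2r}=r!$. Therefore $\E u_j^k=z_j^k$ and
\[
\E|u_j|^{2k}=\sum_{r=0}^k\binom kr^2r!\,\eta^{2r}|z_j|^{2k-2r}\le|z_j|^{2k}e^{k^2\eta^2/|z_j|^2}\le|z_j|^{2k}e^{Kk^2/n},
\]
where we used $|z_j|\ge1/2$. Since $k\le n$ and $s\ge1$, this gives
\[
|\E u_j^k-1|\lesssim kn^{-s},\qquad \E|u_j|^{2k}\lesssim e^{Kk^2/n},\qquad \operatorname{Var}(u_j^k)\lesssim\frac{k^2}ne^{Kk^2/n}.
\]
Now $|W_j|=(\rho/\hat\rho)|u_j|$, which proves \eqref{Wk}. Next, $\mu_k=(\rho/\hat\rho)^kJ^{-1}\sum_j(c_k+a_{k,j})u_j^k$. So on $\Omega$,
\[
|\mu_k-c_k|\lesssim k|c_k||\hat\rho-\rho|+|c_k|\Big|\frac1J\sum_ju_j^k-1\Big|+\Big|\frac1J\sum_ja_{k,j}u_j^k\Big|.
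\]
The $u_j$ are independent, and $e^{Kk^2/n}\le\sqrt{eJ}$ for $k\le M$. Taking second moments gives \eqref{muk}.
\end{proof}

For $k\le M$ we also have $k^2e^{Kk^2/n}\lesssim nJ$. Summing \eqref{muk} separately over $k\le m$ and $k>m$, we obtain, for $1\le m\le M$,
\begin{equation}\label{musum}
\sum_{k=2}^M\E\big(|\mu_k-c_k|^2\one_\Omega\big)\lesssim n^{-2s}+\frac{e^{Km^2/n}}{nJ}+m^{-2s}.
\end{equation}

Consider one block $B_i$ and condition on $\mathcal F$. Write $b=|B_i|$ and $V=V_i$. Let $\mu$, $\xi$ and $\hat y$ be the mean, the noise and the thresholded vector on this block.

Suppose first that $\|\xi\|^2\le4V$. If the block is discarded, then $\|\mu\|\le6\sqrt V$. If it is kept, then $\|\xi\|\le2\sqrt V\le\|\mu\|$. In both cases $\|\hat y-\mu\|^2\le\min(\|\mu\|^2,36V)$.

If instead $\|\xi\|^2>4V$, then $\|\hat y-\mu\|\le3\|\xi\|$. Each $\xi_k$ has variance at most $V/b$, so $\|\xi\|^2\le V\Gamma/b$ with $\Gamma$ a Gamma$(b,1)$ variable. Moreover $\E\Gamma\one_{\Gamma>4b}\le\E\Gamma e^{(\Gamma-4b)/2}\le2be^{-b}$. Thus
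\[
\E\big(\|\hat y-\mu\|^2\mid\mathcal F\big)\lesssim\min(\|\mu\|^2,V)+Ve^{-b}.
\]

By \eqref{Wk}, $\E(V_i\one_\Omega)\lesssim2^ie^{K4^i/n}/(nJ)$. Since $K4^i/n\le2^{i-2}$, the terms $V_ie^{-|B_i|}$ contribute $O(1/(nJ))$ in total. Let $m\le M$ be a power of two. Bound the minimum by $V_i$ when $2^i\le m$, and by $\|\mu\|^2$ otherwise. With \eqref{musum} this gives
\begin{equation}\label{oracle}
\R(\hat f_{n,J})\lesssim m^{-2s}+\frac{m\,e^{Km^2/n}}{nJ}+n^{-2s}.
\end{equation}
By rounding down, \eqref{oracle} holds for every real $m\in[1,M]$.

Note that $nJ=n^{s+1/2}L$. If $L\le1$, take $m=c(nJ)^{1/(2s+1)}\le c\sqrt n$. If $L>1$, take $m=c\min\{\sqrt{n\log(eL)},n\}$. For small $c$ both choices are at most $M$; for the second, use $L\le J$ and $(nJ)^{1/3}\ge\sqrt nL^{1/3}$. For the second choice we also have $e^{Km^2/n}\le\sqrt{eL}$, so that
\[
\frac{m^{2s+1}e^{Km^2/n}}{nJ}\lesssim\frac{(\log eL)^{s+1/2}}{\sqrt L}\lesssim1 .
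\]
In both cases the right side of \eqref{oracle} is $O(m^{-2s}+n^{-2s})$, as required. \qed

\subsection{Proof of Theorem \ref{up2}}

Theorem~\ref{up1} suffices if $L$ is bounded. It also suffices if $J\ge n$, because then $\log(e+L)\ge\Lambda/4$. So assume $J\le n$ and $L\ge L_0$, with $L_0$ a large constant. Compute \eqref{ctilde} and $M$ from half of the curves, and reserve the other $J'=\lfloor J/2\rfloor$ curves. Put
\[
w=\lceil\sqrt n\rceil,\qquad p=\lceil n^{1/4}\rceil,\qquad B=\big\lfloor c\min\{L^{1/6},\sqrt{\log n}\}\big\rfloor,\qquad m=(B+1)w .
\]
Taking $c$ small and then $L_0$ large, we have $B\ge1$, $m\le M$ and $e^{Km^2/n}\le n^{1/8}$.

Fix a band $I=\{bw+1,\dots,(b+1)w\}$ with $1\le b\le B$. Let $T_t$ act on $\CC^I$ by multiplying coordinate $k$ by $e^{-ikt}$. For each reserved curve put
\[
U_j=(X_{k,j}e^{-ik\arg X_{1,j}})_{k\in I}=y_j+\sigma_nZ_j .
\]
Here $Z_j$ is standard circular Gaussian and independent of $y_j$. Also $\|y_j-T_{\delta_j}c_I\|\le\|a_I\|$, where $\delta_j=\phi_j+\arg X_{1,j}$ modulo $2\pi$. By \eqref{X}, $\P(|\delta_j|\le C/w)\ge1/2$. Since $\|c_I\|\le A/w$, we have $\|y_j\|\lesssim n^{-1/2}$.

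Let $\chi$ be the probability density on the circle $[-\pi,\pi]$ proportional to $(1+w^2t^2)^{-1}$. Define
\[
\Sigma=\int T_t\,\E(y_jy_j^*)\,T_t^*\chi(t)\,dt,\qquad
\hat\Sigma=\int T_t\Big(\frac1{J'}\sum_jU_jU_j^*-\sigma_n^2\mathrm{Id}\Big)T_t^*\chi(t)\,dt .
\]
We use the following standard bound \cite[Section 4.7]{Ver}. For $J'$ i.i.d.\ vectors in dimension $O(w)$ whose one-dimensional marginals have sub-Gaussian norm $O(\varsigma)$, the empirical second moment matrix has expected error $O(\varsigma^2(\sqrt{w/J'}+w/J'))$ in operator norm. Here $\varsigma=n^{-1/2}$ and $T_t$ is unitary, so
\[
\E\|\hat\Sigma-\Sigma\|_{\rm op}\lesssim n^{-1}L^{-1/2}.
\]

For a unit vector $x$, let $F(t)=|\langle T_tc_I,x\rangle|^2$. This is a nonnegative trigonometric polynomial of degree less than $w$. It is reproduced by the de la Vall\'ee Poussin kernel of order $w$, whose modulus is $O(\chi)$. Furthermore $\chi(t)\lesssim\chi(t-\delta)$ when $|\delta|\le C/w$. Hence
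\[
|\langle c_I,x\rangle|^2=F(0)\lesssim\int F\chi\lesssim\E\int F(t+\delta_j)\chi(t)\,dt\lesssim x^*\Sigma x+\|a_I\|^2 .
\]
Let $\Pi$ be the projection on the $p$ leading eigenvectors of $\hat\Sigma$. By Weyl's inequality, every unit vector $x\in\ker\Pi$ satisfies $x^*\Sigma x\le\tr\Sigma/p+2\|\hat\Sigma-\Sigma\|_{\rm op}$. Taking $x$ proportional to $c_I-\Pi c_I$ yields
\[
\E\|c_I-\Pi c_I\|^2\lesssim n^{-1}(n^{-1/4}+L^{-1/2})+\|a_I\|^2 .
\]

Estimate $c_k$ by $\tilde c_k$ for $k\le w$, by $\Pi\tilde c_I$ on each band, and by zero beyond $m$. Then project on the ball of radius $A$. The projection $\Pi$ is independent of $\tilde c$, so \eqref{Wk} gives $\E(\|\Pi\xi_I\|^2\one_\Omega)\lesssim pn^{1/8}/(nJ)$. By Lemma~\ref{coef}, \eqref{alias} and \eqref{musum}, the risk is at most a constant times
\[
\frac1{nL}+\frac Bn\big(n^{-1/4}+L^{-1/2}\big)+\frac{Bpn^{1/8}}{nJ}+\frac1{nB^2}+\frac1{n^2}\lesssim\frac1{nL^{1/3}}+\frac1{n\log n}.
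\]
Since $\Lambda\le2\log n$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{up3}}

Condition on the shifts. Let $f^{(m)}$ be the Fourier truncation of $f$ at degree $m$, and let $\tau_j^0$ be a grid point nearest to $\theta_j$. Put $v^0=(f^{(m)}(\cdot-\tau_j^0))_j$. Write the data $(\hat f_j)_j$ as $v^0+e+\zeta$, where $\zeta$ is isotropic Gaussian noise with variance $\sigma_n^2$ per coordinate. By \eqref{alias},
\[
\|e\|^2\lesssim J(n^{-2s}+m^2n^{-4})\lesssim Jn^{-2s}.
\]

The fitted vector $\hat v$ is at least as close to the data as $v^0$. Hence $\|\hat v-v^0\|^2\le2\langle e+\zeta,\hat v-v^0\rangle$. The difference $\hat v-v^0$ lies in one of $n^{2J}$ fixed subspaces $E$, each of dimension at most $2m+2$. A union bound on chi-square tails gives
\[
\E\|\hat v-v^0\|^2\lesssim\|e\|^2+\E\max_E\|\Pi_E\zeta\|^2\lesssim Jn^{-2s}+\frac{m+J\log n}n .
\]
Finally, $Jd^2(\hat f^F,f^{(m)})\le\|\hat v-v^0\|^2$ and $\|f-f^{(m)}\|^2\le A^2m^{-2s}$. \qed

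\subsection{Proof of Proposition \ref{stab}}

Put $\gamma=s-1/2$. By the Cauchy--Schwarz inequality, the functions of $\W$ are uniformly bounded and uniformly $\gamma$-H\"older. Divide the data by $\sigma$. The two laws become $\mu*N(0,\mathrm{Id})$ and $\mu'*N(0,\mathrm{Id})$ on $\RR^n$. The measures $\mu$ and $\mu'$ are carried by the curves $\theta\mapsto(f(\ell/n-\theta)/\sigma)_\ell$ and $\theta\mapsto(f'(\ell/n-\theta)/\sigma)_\ell$. For $0<\delta<1$, each curve contains a $\delta$-net with at most $n^C\delta^{-1/\gamma}$ points.

Let $\mathcal N$ be the union of two such nets for $\delta=1/n$, and let $N=|\mathcal N|\le n^C$. Some point of the first curve is the center of a ball of radius $1/n$ with $\mu$-mass at least $1/N$. Move this point to the origin, and let $\eta$ be its distance to the second curve. The discrete Parseval identity and \eqref{alias} give
\[
d(f,f')\lesssim n^{-1/2}\eta+n^{-s}.
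\]
So it suffices to show that $\eta\lesssim\log n/\sqrt\lambda$.

\medskip\noindent\emph{Step 1: localization.}
Let $R=1+2\sqrt{\log2N}$, let $Z$ be standard Gaussian in $\RR^n$, and put
\[
H=\{y:\langle y,x\rangle\le R\|x\|\text{ for all }x\in\mathcal N\},\qquad \omega(v)=\P(v+\sqrt2Z\in H).
\]
A union bound gives $\omega(v)\ge1/2$ when $\|v\|\le1/n$. For $v$ on either curve, use only the constraint given by a nearest net point. This yields
\[
\omega(v)\le e^{-(\|v\|-R-1)_+^2/4}\le n^Ce^{-\|v\|^2/8}.
\]
Let $\nu=\omega\cdot(\mu-\mu')$, a signed measure.

We use the classical device of splitting Gaussian noise. If $Y=v+Z$ and $Z'$ is an independent copy of $Z$, then $Y+Z'$ and $Y-Z'$ are independent $N(v,2\,\mathrm{Id})$ vectors given $v$. Restrict to the event $Y+Z'\in H$, and add further independent noise to $Y-Z'$. These operations do not increase total variation. So the signed measure $\nu*N(0,16\,\mathrm{Id})$ has total variation norm at most $2e^{-\lambda}$. Equivalently,
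\[
G(z)=\int e^{\langle z,v\rangle/4-\|v\|^2/32}\,d\nu(v)
\]
satisfies $\|G\|_1\le2e^{-\lambda}$, the norm being taken under the standard Gaussian law. Also $\|G\|_4\le\int e^{3\|v\|^2/32}d|\nu|\le n^C$. By H\"older's inequality,
\[
\|G\|_2\le\|G\|_1^{1/3}\|G\|_4^{2/3}\le n^Ce^{-\lambda/3}.
\]
With $\Delta_j=\int v^{\otimes j}d\nu$, we have $\|G\|_2^2=\iint e^{\langle v,v'\rangle/16}d\nu\,d\nu=\sum_j\|\Delta_j\|^2/(16^jj!)$. Therefore
\begin{equation}\label{Delta}
\|\Delta_j\|\le n^Ce^{-\lambda/3}4^j\sqrt{j!}\qquad(j\ge0).
\end{equation}

\noindent\emph{Step 2: radial moments.}
View $\Delta_{2j}$ as an operator on $(\RR^n)^{\otimes j}$. Its trace is $\int\|v\|^{2j}d\nu$, and \eqref{Delta} bounds its Hilbert--Schmidt norm. Take a $\delta$-net of the two curves with $\delta=e^{-\gamma\lambda/3}$. It has at most $n^Ce^{\lambda/3}$ points.

Let $\Pi$ be the projection on the span of the tensors $x^{\otimes j}$, with $x$ in this net. On the curves, $\|(\mathrm{Id}-\Pi)v^{\otimes j}\|\le j\delta(1+\|v\|)^{j}$. Splitting the trace according to $\Pi$ gives
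\begin{equation}\label{radial}
\Big|\int\|v\|^{2j}d\nu\Big|\le\sqrt{\operatorname{rank}\Pi}\,\|\Delta_{2j}\|+j^2\delta^2\int(1+\|v\|)^{2j}d|\nu|\le n^Ce^{-c\lambda}C^jj!.
\end{equation}

\noindent\emph{Step 3: a peak function.}
Let $p=\lceil\log8N\rceil$, $0<\tau\le\sqrt n$, and
\[
\psi(x)=\Big(\frac{\sin(\tau x/2p)}{\tau x/2p}\Big)^{2p}.
\]
This is the characteristic function of a symmetric variable bounded by $\tau$. Its Taylor coefficient of order $2j$ is thus at most $\tau^{2j}/(2j)!$ in modulus. Since $j!/(2j)!\le1/j!$, \eqref{radial} gives
\[
\Big|\int\psi(\|v\|)\,d\nu\Big|\le n^Ce^{-c\lambda+C\tau^2}\le n^Ce^{-c\lambda/2}
\]
when $\tau^2$ is a small enough constant multiple of $\lambda$. Fix such a $\tau$.

On the other hand, $\psi\ge0$ everywhere, $\psi\ge1/2$ on $[0,1/n]$, and $\psi(x)\le e^{-2p}\le1/(8N)$ for $x\ge2ep/\tau$. If $\eta\ge2ep/\tau$, then
\[
\int\psi(\|v\|)\,d\nu\ge\frac1{4N}-\frac1{8N}=\frac1{8N}.
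\]
This is impossible when $\lambda\ge C_0\log n$ with $C_0$ large. Hence $\eta<2ep/\tau\lesssim\log n/\sqrt\lambda$. \qed

\subsection{Proof of Theorem \ref{up4}}

Let $\gamma=s-1/2$, $\delta=J^{-\gamma/4}$ and $N=\lceil(\sqrt n/\delta)^{1/\gamma}\rceil$. By the usual entropy bound for H\"older balls, $\W$ contains a $\delta/\sqrt n$-net for the supremum norm with at most $e^{CN}$ elements. Round the shifts to a grid of $N$ points, and take a $\delta$-net for the $\ell^1$ norm of the laws on this grid. We obtain a $C\delta$-net of $\{P_{f,g}\}$ in total variation, with log-cardinality $O(N\log J)$. This is at most $\sqrt J$ when $J\ge n^{C_1}$ and $C_1$ is large.

Among $\mathsf N$ candidate densities, the minimum distance estimator of Yatracos has expected total variation error at most three times the smallest error plus $C\sqrt{\log(2\mathsf N)/J}$; see \cite[Chapter 6]{DL}. It therefore selects a pair $(\hat f,\hat g)$ with $\hat f\in\W$ and
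\[
\E\,\TV(P_{\hat f,\hat g},P_{f,g})\lesssim J^{-\gamma/4}.
\]
By Markov's inequality, this distance is at most $J^{-\gamma/8}$ outside an event of probability $O(J^{-\gamma/8})$. For large $C_1$ this probability is $O(n^{-2})$. Apply Proposition~\ref{stab} with $\lambda=\min\{n,(\gamma/8)\log J\}$. Since $\log J\asymp\Lambda$ and $n^{-2}\log^2n\lesssim n^{-2s}$, the result follows. \qed

\subsection{Proof of Theorem \ref{low}}

We use Le Cam's and Assouad's lemmas \cite[Chapter 2]{Tsy}. Write $H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$, and recall that $\TV(P^{\otimes J},P'^{\otimes J})^2\le JH^2$.

Let $f_0(t)=2c_*\cos2\pi t$. If $h$ is real, has no frequency in $\{-1,0,1\}$, and its Fourier coefficients satisfy
\begin{equation}\label{sob}
\sum_k|k|^{2s}|h_k|^2\le(A^2-4c_*^2)/2,
\end{equation}
then $f_0+h\in\W$.

\subsubsection{Aliasing and a reduction}

Compare $f_0$ with $f_0+cn^{-s}\sin(2\pi nt)$, under shifts uniform on $[-\tau,\tau]$. The perturbation vanishes on the design, so the total variation between the two samples tends to zero with $\tau$. The squared distance between the two functions is $c^2n^{-2s}/2$. Hence $\R_{n,J}(\G^\kappa)\gtrsim n^{-2s}$.

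For any fixed $c_1>0$, all the rates in the theorem are $O(n^{-2s})$ when $\Lambda>c_1n$. We may thus assume $\Lambda\le c_1n$ with $c_1$ small.

Let the shifts have density $g_0$ proportional to $e^{n\cos2\pi\theta}$. Conditioning $g_0$ on $[-\kappa/2,\kappa/2]$ gives an element of $\G^\kappa$. It changes the law of the whole sample by at most $CJe^{-cn}=o(1)$ in total variation. So it is enough to bound testing errors under $g_0$. Write $P_h=P_{f_0+h,g_0}$. From now on, all perturbations $h$ have their frequencies in $\{2\le|k|<n/2\}$, so there is no aliasing.

\subsubsection{A bound on the Hellinger distance}

\begin{lem}\label{hell}
There are numbers $0\le b_l\le\min\{1,Ce^{-c\min(l^2/n,|l|)}\}$, $l\in\ZZ$, such that the following holds. If $\|h\|^2,\|h'\|^2\le\lambda\sigma_n^2$, then
\[
H^2(P_h,P_{h'})\le e^{3\lambda/2}\sum_{r\ge1}\frac{3^r}{r!\,\sigma_n^{2r}}\sum_{k_1,\dots,k_r\in\ZZ}\Big|\prod_ih_{k_i}-\prod_ih'_{k_i}\Big|^2b_{k_1+\dots+k_r}.
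\]
\end{lem}

\begin{proof}
Consider one curve. The law of its coefficient $X_1$ does not depend on $h$. Given $X_1$, the angle $\phi$ has a law $Q$ with density proportional to $e^{\varkappa\cos(\phi-\phi_0)}$, where
\[
0\le\varkappa\le n+2c_*|X_1|/\sigma_n^2\le C(n+\sqrt n|Z_1|).
\]
Put $b_l=\E|\hat Q(l)|^2$. Shifting the contour of integration by $a\in[0,1]$ in the imaginary direction gives
\[
|\hat Q(l)|\le e^{-a|l|+\varkappa(\cosh a-1)}\le e^{-a|l|+\varkappa a^2}.
\]
Thus $b_l\le Ce^{-2a|l|+C'na^2}$. The choice $a=\min\{1,|l|/(C'n)\}$ gives the stated bound on $b_l$.

Given $X_1$, the remaining data, suitably normalized, follow a mixture of standard Gaussian laws. Under $P_h$ the center $v$ is the translate of $h/\sigma_n$ by an angle drawn from $Q$, so $\|v\|^2\le\lambda$. Let $\mu,\mu'$ be the two mixing measures. Let $G,G'$ be the densities of the mixtures with respect to the standard Gaussian law.

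By Jensen's inequality, $G'(z)\ge e^{\langle z,\bar v\rangle-\lambda/2}$, where $\bar v$ is the mean of $\mu'$. By the Cauchy--Schwarz inequality, the conditional squared Hellinger distance is at most
\[
\E\frac{(G-G')^2}{G'}\le e^{\lambda/2}\|e^{-\langle z,\bar v\rangle}\|_2\|G-G'\|_4^2\le e^{3\lambda/2}\|G-G'\|_4^2 .
\]
Gaussian hypercontractivity \cite[Chapter 5]{Jan} states that $\|F\|_4^2\le\sum_r3^r\|F_r\|_2^2$, where $F_r$ is the component of $F$ in the $r$th Hermite chaos. For $F=G-G'$ we have $\|F_r\|_2^2=\|\int v^{\otimes r}d(\mu-\mu')\|^2/r!$. In the Fourier basis, the entries of this tensor are
\[
\sigma_n^{-r}\Big(\prod_ih_{k_i}-\prod_ih'_{k_i}\Big)\hat Q(k_1+\dots+k_r).
\]
Averaging over $X_1$ completes the proof.
\end{proof}

The lemma holds with the same proof for uniform shifts.

\subsubsection{Hypercubes}

Let $1\le m<n/4$ be an integer, and let $\delta^2=c_2m^{-2s-1}$ with $c_2$ small. For $\omega\in\{0,1\}^{\{m+1,\dots,2m\}}$, put $h_k=\delta\omega_{|k|}$ when $m<|k|\le2m$, and $h_k=0$ otherwise. Then \eqref{sob} holds.

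The moduli of Fourier coefficients are invariant under shifts, so $d^2(\hat f,f)\ge\sum_k(|\hat c_k|-|c_k|)^2$. Assouad's lemma therefore gives
\begin{equation}\label{ass}
\R_{n,J}(\G^\kappa)\gtrsim m^{-2s}
\end{equation}
whenever $JH^2\le1/4$ for all pairs of adjacent vertices. For $m\ge n/4$, \eqref{ass} already follows from the aliasing bound.

Put $\beta=\delta^2/\sigma_n^2$. Revealing the shift shows that $H^2\lesssim\beta$ for adjacent vertices. So $m=\lceil(nJ)^{1/(2s+1)}\rceil$ is admissible. This proves (a), and hence (c) for $L\le1$.

Now let $s\ge1$, $L>1$ and $m=x\sqrt n$ with $x\ge1$. Then $2m\beta\le1$, and Lemma~\ref{hell} applies with $\lambda=1$. Let two vertices differ at $k_0$. Only tuples containing $\pm k_0$ contribute to the bound. The term $r=1$ is $O(\beta e^{-cx^2})$. For $r\ge2$, fix all the indices but one and use $\sum_lb_l\lesssim\sqrt n$. The inner sum, divided by $\sigma_n^{2r}$, is then at most
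\[
Cr\beta^r(2m)^{r-2}\sqrt n\le Cr\beta^2\sqrt n .
\]
Since $J\beta\asymp c_2Lx^{-2s-1}$ and $\beta\sqrt n\asymp c_2n^{1-s}x^{-2s-1}$, we get
\[
JH^2\lesssim c_2L\big(e^{-cx^2}+n^{1-s}x^{-4s-2}\big).
\]
If $s=1$, take $m=\lceil\sqrt nL^{1/6}\rceil$. If $s>1$ and $L\le n^{s-1}$, take $m=\lceil C\sqrt{n\log(eL)}\rceil$ with $C$ large. In both cases $JH^2\lesssim c_2$, and \eqref{ass} gives (c). If $s>1$ and $L>n^{s-1}$, then $\log(e+L)\asymp\Lambda$, and (c) follows from (b).

\subsubsection{Pairs with matching moments}

Let $R=\lceil13\Lambda\rceil$ and $q=\lceil C_2\sqrt{n\Lambda}\rceil$. Take $C_2$ large and then $c_1$ small, so that $q\le n/4$ and $b_l\le Ce^{-7\Lambda}$ for $|l|\ge q$.

Suppose that $m_1,\dots,m_p$ are positive integers, with $qm_i<n/2$, such that
\begin{equation}\label{free}
\sum_iz_im_i\ne0\qquad\text{for all }z\in\ZZ^p\text{ with }0<\|z\|_1\le R.
\end{equation}
In particular they are distinct. Let $h$ and $h'$ be the real functions whose only positive frequencies are the $qm_i$, with coefficients $\delta$ and $\delta e^{i\varphi_i}$ respectively. Assume that $2p\delta^2\le\Lambda\sigma_n^2$.

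Apply Lemma~\ref{hell} with $\lambda=\Lambda$. Consider a tuple of these frequencies of length $r\le R$. If its sum is zero, then by \eqref{free} each $qm_i$ occurs as often as $-qm_i$, and the two products are equal. Otherwise its sum has modulus at least $q$. Since $\sum_{r>R}(3\Lambda)^r/r!\le e^{3e\Lambda-R}$, we obtain
\[
H^2(P_h,P_{h'})\lesssim e^{3\Lambda/2}\big(e^{3\Lambda-7\Lambda}+e^{3e\Lambda-R}\big)\lesssim(nJ)^{-2}.
\]
Provided \eqref{sob} holds, Le Cam's lemma yields
\begin{equation}\label{lecam}
\R_{n,J}(\G^\kappa)\gtrsim d^2(f_0+h,f_0+h').
\end{equation}

To prove (b), take $p=m_1=1$, $\varphi_1=\pi$ and $\delta=cq^{-\max(s,1)}$. All the conditions hold. Treating $|t|\le1/q$ and $1/q<|t|\le\pi$ separately, we find
\[
d^2(f_0+h,f_0+h')=\inf_t\big\{2c_*^2|e^{it}-1|^2+2\delta^2|e^{iqt}+1|^2\big\}\gtrsim\delta^2 .
\]
This proves (b).

For (d) we need several frequencies. They are supplied by a counting argument of Minkowski--Hlawka type.

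\begin{lem}\label{lattice}
There are absolute constants $C_3,c>0$ with the following property. For all integers $2\le p\le R$, one can find $m_1,\dots,m_p\in\{1,\dots,N\}$, where $N=\lceil C_3R/p\rceil^{p-1}$, and $\varphi\in\RR^p$, such that \eqref{free} holds and
\[
\inf_t\sum_i|e^{im_it}-e^{i\varphi_i}|^2\ge cp^3/R^2 .
\]
\end{lem}

\begin{proof}
For $C_3\ge2$ we have $N\ge R$. It suffices to verify \eqref{free} for primitive $z$. Fix such a $z$, and suppose for instance that $|z_1|=\|z\|_\infty$.

A solution of $\sum_iz_im_i=0$ is determined by $(m_2,\dots,m_p)$, and it satisfies $\sum_{i\ge2}z_im_i\equiv0$ modulo $z_1$. By primitivity, this linear form maps onto $\ZZ/z_1\ZZ$. Enlarge $\{1,\dots,N\}$ to an interval of length at most $2N$ and divisible by $|z_1|$. We see that the number of solutions is at most
\[
(2N)^{p-1}/|z_1|\le(2N)^{p-1}p/\|z\|_1 .
\]
At most $2^p\binom{r+p-1}{p-1}$ vectors $z$ have $\|z\|_1=r$, and $r^{-1}\binom{r+p-1}{p-1}\le2\binom{r+p-2}{p-2}$. So the number of tuples that violate \eqref{free} is at most
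\[
N^{p-1}p\,4^p\binom{R+p-1}{p-1}\le N^{p-1}(128eR/p)^{p-1}.
\]
This is less than $N^p$ for large $C_3$, so some tuple satisfies \eqref{free}.

The curve $t\mapsto(m_it)_i$ in $(\RR/2\pi\ZZ)^p$ has length at most $2\pi N\sqrt p$. For $0<x\le1$, its $x\sqrt p$-neighborhood is covered by $8N/x$ balls of radius $2x\sqrt p$. Each ball has normalized volume at most $(Cx)^p$, with $C$ absolute. The total volume is at most $8CN(Cx)^{p-1}$. This is less than one when $x$ is a small absolute multiple of $p/R$. Any $\varphi$ outside the neighborhood has the required property.
\end{proof}

Let $s<1$, and put
\[
u=\log(e+\Lambda/\log n)\ge1,\qquad p=\lfloor c_4\log n/u\rfloor ,
\]
with $c_4$ small. If $p\le1$, then (d) follows from (b). Otherwise $2\le p\le R$, $\Lambda\le n^{c_4/2}\log n$ and $R/p\le28e^{2u}/c_4$. The integer $N$ of Lemma~\ref{lattice} then satisfies
\[
\log N\le p\big(2u+\log(56C_3/c_4)\big)\le c_4\big(2+\log(56C_3/c_4)\big)\log n .
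\]
For small $c_4$ we thus have $qN\le n^{1/2+(1-s)/4}<n/2$ and $\Lambda\le n^{(1-s)/4}$.

Take $m_i$ and $\varphi_i$ from Lemma~\ref{lattice}, and let $2p\delta^2=\Lambda\sigma_n^2$. Condition \eqref{sob} holds for large $n$, because $(qN)^{2s}\Lambda\sigma_n^2\to0$. Finally,
\[
d^2(f_0+h,f_0+h')\ge d^2(h,h')\gtrsim\frac{\delta^2p^3}{R^2}\asymp\frac{p^2}{n\Lambda}.
\]
Together with \eqref{lecam}, this proves (d). \qed

\end{document}
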